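\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rm}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\bt}{\mathbf t}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Sp}{\mathfrak S}
\newcommand{\Be}{\mathfrak B}
\newcommand{\VMOA}{\mathrm{VMOA}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\DeclareMathOperator{\tr}{tr}

\title{Controlled Loewner--Kufarev Equation: the Tau-Function\\ and the Exact Range of the Grassmannian Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

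\begin{abstract}
Amaba and Friedrich wrote the tau-function of a bounded univalent solution of the controlled Loewner--Kufarev equation as the determinant of a quadratic form in the signature of the driver. We show that the tau-function and its logarithm are both linear in the signature, for every solution and also for rough drivers. Our main result determines, with no a priori hypothesis, when the operator in that determinant is bounded, compact, or in a Schatten class of any order $0<p<\infty$. In particular, a solution defines a point of the Segal--Wilson Grassmannian exactly when it is univalent and its boundary curve is an asymptotically smooth Jordan curve.
\end{abstract}

\section{Introduction}

The method of C.~Loewner and P.P.~Kufarev encodes a growing family of simply connected domains by a first-order equation for its Riemann maps \cite[Chapter~6]{Po75}. I.~Markina and A.~Vasil'ev \cite{MV} allowed families that are not monotone, and T.~Amaba and R.~Friedrich \cite{AF} put the equation into the controlled form
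\begin{equation}\label{LK}
\dd f_t(z)=zf_t'(z)\sum_{k\geqslant0}z^k\,\dd x_k(t),\qquad f_0(z)=z .
\end{equation}
Following A.A.~Kirillov and D.V.~Yuriev \cite{KY} and G.~Segal and G.~Wilson \cite{SW}, they attached to $f=f_t$ the closure $W_f$, in $H=L^2(S^1)=H_+\oplus H_-$, of the polynomials in
\begin{equation}\label{g}
g(z)=f'(0)/f(1/z).
\end{equation}
They regard $W_f$ as the graph of an operator $A_f\colon H_+\to H_-$. For drivers of bounded variation and bounded univalent solutions, they express $A_{f_t}$ as a quadratic form in the signature of the driver, and so obtain the tau-function as a determinant \cite[Theorems~1.2 and~3.9]{AF}.

We evaluate this determinant and find the exact range of the construction. The evaluation needs none of the three hypotheses.

\begin{Thm}[see Theorem~\ref{tau}]\label{I1}
For every driver of bounded variation, and every geometric rough driver, the tau-function of $f_t$ is the signature applied to the constant $1$ through words in Witt algebra generators. Its logarithm is also an explicit linear function of the signature. If $f_t$ is holomorphic in the unit disc $\D$, the series for the tau-function converges for all times $\bt$ with $\limsup|t_n|^{1/n}<1$ if and only if $f_t$ is univalent.
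\end{Thm}

The algebra behind this statement is classical. Tau-functions of smooth Krichever data of genus zero are Gaussian \cite{KNTY,SW}, and the Virasoro action on tau-functions is developed in \cite{Al,GO,KNTY}. The analytic question is harder, and its answer is our main result.

\begin{Thm}[see Theorem~\ref{main}]\label{I2}
Let $f=a_1z+\cdots$, $a_1\neq0$, be any formal power series, for instance $f=f_t$. If $g$ is univalent in $\Delta=\{|z|>1\}$, put $\Gamma=\partial g(\Delta)$.
\begin{itemize}\itemsep=0pt
\item[$(i)$] $A_f$ is bounded if and only if $g$ is univalent in $\Delta$ and satisfies the two-weight condition~\eqref{A2}.
\item[$(ii)$] $W_f$ lies in the Segal--Wilson Grassmannian if and only if $g$ is univalent in $\Delta$ and $\Gamma$ is an asymptotically smooth Jordan curve.
\item[$(iii)$] For $0<p<\infty$, $A_f$ is in the Schatten class $\Sp_p$ if and only if $g$ is univalent in $\Delta$, $\Gamma$ is a Jordan curve, and $\log g'$ is in the Besov space $\Be_p$.
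\end{itemize}
\end{Thm}

Boundedness of a univalent solution is neither necessary nor sufficient for any of these properties. In particular, under its stated hypotheses \cite[Theorem~3.9]{AF} has to be read as an identity of matrices (Example~\ref{corner}). We also give a condition on the driver which keeps the solution in the Grassmannian for all time (Theorem~\ref{driver}). The earlier condition, in \cite{AFb} and in the work of T.~Amaba, R.~Friedrich and T.~Murayama \cite{AFM}, is that the driver be $\omega$-controlled with $\omega$ small. It turns out to admit only M\"obius solutions (Remark~\ref{omega}).

Let us compare Theorem~\ref{I2} with what is known. In the norm of $H^{1/2}(S^1)$, the matrix $A_f$ becomes the classical Grunsky operator, which is a contraction for every univalent function. Its compactness and Schatten classes were studied by G.L.~Jones \cite{Jo}, L.A.~Takhtajan and L.-P.~Teo \cite{TT} and Y.~Shen \cite{Sh}. Compactness there corresponds to asymptotically conformal curves, which need not be rectifiable. The Grassmannian of \cite{AF,SW} uses the $L^2$ norm, which the Grunsky inequality does not control, as M.~Putinar and G.~Tsikalas \cite{PT} also point out.

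For rectifiable Jordan curves, part $(i)$ is close to the weighted theory of the Cauchy integral \cite{BK,Da}, from which we derive sufficiency. P.~Kristel, E.~Schippers and W.~Staubach \cite{KSS} introduced a related operator on half-order differentials for Ahlfors-regular curves. By their work and that of D.~Martino and Y.~Wang \cite{MW}, it is Hilbert--Schmidt exactly for Weil--Petersson curves; this is the analogue of $p=2$ in $(iii)$. T.~Liu \cite{Liu} characterised chord-arc curves among rectifiable quasicircles by the Faber operator on $\BMOA$. We know of no earlier characterisation for $A_f$ on $L^2$. In Theorem~\ref{I2}, convergence, univalence and rectifiability are all conclusions, and in $(ii)$ the space $W_f$ is not assumed to be a graph.

The paper is arranged as follows. Section~\ref{S2} treats formal solutions and their Grunsky coefficients. Section~\ref{S3} contains the formula for the tau-function, the main theorem and the conditions on the driver. The longer proofs are in Appendix~\ref{App}.

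\section{The controlled equation and its signature}\label{S2}

\subsection{Definition of drivers and formal solutions}

\begin{Def}
A \emph{driver} consists of continuous functions $x_0\colon[0,T]\to\mathbb R$, with $x_0(0)=0$, and $x_k\colon[0,T]\to\C$, $k\geqslant1$. We require either that they have bounded variation, or that the paths $(x_0,\dots,x_N)$ come with compatible lifts to geometric rough paths, whose roughness may depend on $N$. The \emph{formal solution} of \eqref{LK} is the series $f_t=\sum_{n\geqslant1}a_n(t)z^n$ with $f_0=z$ and
\[
\dd a_n=\sum_{k=0}^{n-1}(n-k)a_{n-k}\,\dd x_k .
\]
\end{Def}

This linear triangular system has a unique solution, and $a_1=\e^{x_0}$. Every solution in the sense of \cite[Definition~2.1]{AF} is a formal solution.

A word $I=(i_1,\dots,i_\ell)$ in the positive integers has weight $|I|=i_1+\dots+i_\ell$. The coordinates of the signature are $S_t(\varnothing)=1$ and
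\[
S_t(I)=\e^{|I|x_0(t)}\int_{0<s_1<\dots<s_\ell<t}\ \prod_{j=1}^{\ell}\e^{-i_jx_0(s_j)}\dd x_{i_j}(s_j).
\]
Equivalently, for $I\ne\varnothing$,
\begin{equation}\label{sig}
\dd S(I)=|I|\,S(I)\,\dd x_0+S(i_1,\dots,i_{\ell-1})\,\dd x_{i_\ell},\qquad S_0(I)=0 .
\end{equation}
For a rough driver, \eqref{sig} is the definition. Each coefficient of each formal identity below involves finitely many of the $a_n$ and $S(I)$. By Lyons' continuity theorem \cite[Chapter~10]{FV}, it is therefore enough to prove these identities for drivers of bounded variation.

\subsection{Grunsky coefficients along the equation}

For a formal series $f=a_1z+\cdots$ with $a_1\ne0$, define $g$ by \eqref{g} and put
\[
g[z,w]=\frac{g(z)-g(w)}{z-w},\qquad \psi(z,w)=\log g[z,w]=-\sum_{n,m\geqslant1}b_{nm}z^{-n}w^{-m}.
\]
The $b_{nm}=b_{mn}$ are the Grunsky coefficients, written $b_{-n,-m}$ in \cite{AF}. For $k\geqslant0$ let
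\[
D_k=z^{k+1}\partial_z+\zeta^{k+1}\partial_\zeta,\qquad h_k=\sum_{r,s\geqslant1,\ r+s=k}z^r\zeta^s .
\]
The next statement is a generating-function form of \cite[Propositions~2.12 and~2.14]{AF}.

\begin{Prop}\label{grunsky}
Along a formal solution, $\beta_t=\sum b_{nm}(t)z^n\zeta^m$ satisfies
\[
\dd\beta=\sum_{k\geqslant0}(D_k\beta-h_k)\,\dd x_k,\qquad
\beta_t=-\sum_{I\neq\varnothing}S_t(I)\,D_{i_\ell}\cdots D_{i_2}h_{i_1}.
\]
\end{Prop}

\begin{proof}
Let $F=\log\big((f_t(z)-f_t(\zeta))/(z-\zeta)\big)$. The terms of $F$ divisible by $z\zeta$ add up to $-\beta_t$. By \eqref{LK},
\[
\dd F=\sum_{k\geqslant0}\Big(D_kF+\frac{z^{k+1}-\zeta^{k+1}}{z-\zeta}\Big)\dd x_k .
\]
Extracting the terms divisible by $z\zeta$ commutes with $D_k$, which gives the equation. By \eqref{sig}, the stated series solves this triangular equation and vanishes at $t=0$.
\end{proof}

\section{The solution as a point of the Segal--Wilson Grassmannian}\label{S3}

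\subsection{The Grassmannian and the tau-function}

The monomials $z^n$, $n\in\mathbb Z$, are an orthonormal basis of $H$. The subspaces $H_+$ and $H_-$ correspond to $n\geqslant0$ and $n<0$, with projections $\pr_\pm$. The Grassmannian $\Gr$ consists of the closed subspaces $W$ for which $\pr_+\colon W\to H_+$ is Fredholm and $\pr_-\colon W\to H_-$ is compact \cite{SW}.

Define $A=A_f$ on polynomials by
\[
A1=0,\qquad Az^n=n\sum_{m\geqslant1}b_{nm}z^{-m}.
\]
Then $z^n+Az^n$ is the $n$th Faber polynomial evaluated at $g$, so these series form a basis of $\C[g]$. If they all lie in $H$, we let $W_f$ be their closed span. Otherwise $W_f$ is undefined and the statement $W_f\in\Gr$ is false. By the closed graph theorem, $W_f$ is the graph of a linear map $H_+\to H_-$ exactly when $A$ is bounded.

Let $\xi=\sum_{n\geqslant1}t_nz^n$, and let $a$ and $b$ be the restrictions of $\pr_+\e^{-\xi}$ to $H_+$ and $H_-$. The tau-function is
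\[
\tau_f(\bt)=\det(1+a^{-1}bA),
\]
understood as the limit of the principal minors in the basis $1,z,z^2,\dots$. Give $t_n$ the weight $n$. The coefficient of $z^j$ in $a^{-1}bz^{-m}$ has weight $j+m$, so the limit always exists in $\C[[\bt]]$. For numerical $\bt$, the limit is the Fredholm determinant whenever $a^{-1}bA$ is of trace class on $H_+$, or on its analogue for another circle $|z|=r$.

\begin{Prop}\label{gauss}
For every formal series $f$ we have, in $\C[[\bt]]$,
\begin{equation}\label{G}
\tau_f(\bt)=\exp\Big(-\frac12\sum_{n,m\geqslant1}b_{nm}\big(nm\,t_nt_m+(n+m)t_{n+m}\big)\Big).
\end{equation}
If $g$ is univalent in $|z|>\rho$ and $\xi$ is holomorphic in $|z|<R$, with $R>\rho$, then the determinant and the series converge and \eqref{G} holds numerically.
\end{Prop}

This is the genus-zero formula mentioned in the introduction. A direct proof is given in Appendix~\ref{Agauss}.

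\subsection{Action of words in Witt generators on the tau-function}

For $k\geqslant0$ put
\[
V_k=\sum_{n\geqslant1}(n+k)t_{n+k}\frac{\partial}{\partial t_n},\qquad M_k=V_k+\theta_k,
\]
where $\theta_0=\theta_1=0$ and, for $k\geqslant2$,
\[
\theta_k=\frac12\sum_{r=1}^{k-1}r(k-r)\,t_rt_{k-r}+\frac{k(k-1)}2\,t_k .
\]
Define a weight-preserving linear map by $\Lambda(z^n\zeta^m)=\frac12\big(nm\,t_nt_m+(n+m)t_{n+m}\big)$ for $n,m\geqslant1$. On monomials one checks that
\begin{equation}\label{inter}
\Lambda D_k=V_k\Lambda,\qquad \Lambda h_k=\theta_k .
\end{equation}
We also have $[V_k,V_l]=(l-k)V_{k+l}$ and $D_kh_l-D_lh_k=(l-k)h_{k+l}$. Hence the operators $L_k=-M_k$ satisfy the Witt relations $[L_k,L_l]=(k-l)L_{k+l}$.

\begin{Thm}\label{tau}
For every driver, the formal solution satisfies
\begin{equation}\label{T}
\tau_{f_t}(\bt)=\sum_{I}S_t(I)\,M_{i_\ell}\cdots M_{i_1}1
=\exp\Big(\sum_{I\ne\varnothing}S_t(I)\,V_{i_\ell}\cdots V_{i_2}\theta_{i_1}\Big).
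\end{equation}
Group the terms of both series by weight.
\begin{itemize}\itemsep=0pt
\item[$(i)$] If $f_t$ is univalent in $|z|<r$ and $\limsup|t_n|^{1/n}<r$, both series converge and \eqref{T} holds numerically.
\item[$(ii)$] If $f_t$ is holomorphic but not univalent in $\D$, the first series diverges for some $\bt$ with $\limsup|t_n|^{1/n}<1$.
\end{itemize}
\end{Thm}

\begin{proof}
By \eqref{G}, $\log\tau_{f_t}=-\Lambda\beta_t$. Proposition~\ref{grunsky} and \eqref{inter} give the exponential formula, together with $\dd\log\tau=\sum_k(V_k\log\tau+\theta_k)\dd x_k$. The $V_k$ are derivations, so
\[
\dd\tau=\sum_{k\geqslant0}M_k\tau\,\dd x_k,\qquad \tau_{f_0}=1 .
\]
The operator $M_0$ multiplies by the weight, and $M_k$ raises the weight by $k$. By \eqref{sig}, the first series is the unique solution of this equation.

Write $\lambda\cdot\bt=(\lambda^nt_n)_n$. In case $(i)$, Proposition~\ref{gauss} shows that $\tau(\lambda\cdot\bt)$ and its logarithm are holomorphic near $|\lambda|\leqslant1$. The grouped series are their Taylor series, evaluated at $\lambda=1$.

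For $(ii)$, take $nt_n=w_1^{-n}-w_2^{-n}$ with $w_1,w_2\in\Delta$. For small $\lambda$, \eqref{G} gives
\[
\tau(\lambda\cdot\bt)=g'(w_1/\lambda)\big/g[w_1/\lambda,w_2/\lambda].
\]
The right side is meromorphic in $|\lambda|<1$. By the open mapping theorem there are $z_1\neq z_2$ in $\Delta$ with $g(z_1)=g(z_2)\ne\infty$ and $g'(z_1)\neq0$. Choosing $w_j=\lambda_0z_j$, with $\lambda_0<1$ close to $1$, produces a pole at $\lambda_0$.
\end{proof}

For example,
\[
\tau_{f_t}=1+S_t(2)\big(\tfrac12t_1^2+t_2\big)+\big(S_t(3)+S_t(2,1)\big)(2t_1t_2+3t_3)+\cdots .
\]

\subsection{The exact range of the embedding}

We identify $H_-$ with the Hardy space of functions in $\Delta$ that vanish at infinity. Put
\[
\delta(z)=\big||z|-1\big|,\qquad \mathbb A_+=\{1<|z|<2\},\qquad \dd m=\delta^{-2}\dd^2z,
\]
where $\dd^2z$ is area measure.

A rectifiable Jordan curve is \emph{asymptotically smooth} if the length of the shorter arc between two points, divided by their distance, tends to $1$ uniformly as the distance tends to $0$. Such a curve is chord-arc. We use the following theorem of C.~Pommerenke \cite{Po78}, transferred to $\Delta$ by an inversion: if $g$ maps $\Delta$ conformally onto the exterior of a Jordan curve, then the curve is asymptotically smooth if and only if $\log g'\in\VMOA$.

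A function $v$ holomorphic in $\Delta\cup\{\infty\}$ belongs to $\Be_p$ if $\delta^kv^{(k)}\in L^p(\mathbb A_+,m)$ for one, equivalently every, integer $k>1/p$. We have $\Be_p\subset\Be_{p'}\subset\VMOA$ for $p<p'<\infty$, and functions in $\Be_1$ are bounded. See \cite{Ga,Pe} for these spaces.

If $g'\in H$, then $g$ is continuous up to $S^1$ and absolutely continuous on it. For a disc $D\subset\C$ of radius $r(D)$ we then put $E_D=\{\zeta\in S^1\colon g(\zeta)\in D\}$, and write $|E_D|$ for its length.

\begin{Thm}\label{main}
Let $f=a_1z+\cdots$, $a_1\ne0$, be a formal power series.
\begin{itemize}\itemsep=0pt
\item[$(i)$] $A_f\colon H_+\to H_-$ is bounded if and only if $g$ is univalent in $\Delta$ and
\begin{equation}\label{A2}
g'\in H,\qquad K(g):=\sup_D\frac{|E_D|}{r(D)^2}\int_{E_D}|g'|^2\,|\dd\zeta|<\infty .
\end{equation}
In that case $\|A_f\|$ is bounded in terms of $K(g)$ alone.
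\item[$(ii)$] The following are equivalent: {\rm(a)} $W_f\in\Gr$; {\rm(b)} $A_f$ is compact; {\rm(c)} $g$ is univalent in $\Delta$ and $\Gamma=\partial g(\Delta)$ is an asymptotically smooth Jordan curve.
\item[$(iii)$] For $0<p<\infty$, $A_f\in\Sp_p$ if and only if $g$ is univalent in $\Delta$, $\Gamma$ is a Jordan curve and $\log g'\in\Be_p$.
\end{itemize}
\end{Thm}

The proof occupies Appendices~\ref{Aann}--\ref{Aiii}.

\begin{Rm}
Condition \eqref{A2} allows slits: for $g=z+1/z$ we have $Az^n=z^{-n}$, $n\geqslant1$. The unbounded function $f=z/(1-z)$ has $W_f=H_+\in\Gr$. Along a solution, $\log g_t'(z)=-\beta_t(1/z,1/z)$, so the function tested in $(ii)$ and $(iii)$ is itself linear in the signature.
\end{Rm}

\subsection{Conditions on the driving functions}

\begin{Thm}\label{driver}
Let the $x_k$ be absolutely continuous and put $p_t(z)=\sum_{k\geqslant0}\dot x_k(t)z^k$. Suppose that $\operatorname{Re}p_t\leqslant0$ in $\D$ and $p_t'\in\VMOA$ for almost every $t$, and that
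\[
\int_0^T\|p_t'\|_{\BMOA}\,\dd t<\infty .
\]
Then $f_t$ is univalent in $\D$ and $W_{f_t}\in\Gr$ for all $t\in[0,T]$.
\end{Thm}

\begin{proof}
Put $v_s(z)=zp_s(z)$ and $N(s)=\|v_s'\|_{\BMOA}$, where the norm includes the value at $0$. Then $v_s'\in\VMOA$ and $N$ is integrable. Fix $t$ and solve $\partial_s\varphi_s=-v_s(\varphi_s)$ backwards from $\varphi_t(z)=z$. By the sign condition and classical Loewner theory \cite[Chapter~6]{Po75}, the $\varphi_s$ are univalent self-maps of $\D$ fixing $0$. They are the characteristics of \eqref{LK}, so $f_t=\varphi_0$ and
\[
\log f_t'=\int_0^tv_s'\circ\varphi_s\,\dd s .
\]
Use on $\BMOA$ the seminorm $\sup_{c\in\D}\|F\circ\sigma_c-F(c)\|_{H^2}$, where $\sigma_c(z)=(c-z)/(1-\bar cz)$. By Littlewood's subordination principle, composition with $\varphi_s$ does not increase it. This composition maps polynomials into the Dirichlet space, which lies in $\VMOA$; hence it preserves $\VMOA$. Dominated convergence as $|c|\to1$ now gives $\log f_t'\in\VMOA$.

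Since $|v_s'(z)|\leqslant CN(s)\log\big(\e/(1-|z|)\big)$, we have
\[
|v_s(z)-v_s(w)|\leqslant CN(s)|z-w|\log(6/|z-w|).
\]
So $y=\log\big(6/|\varphi_s(z)-\varphi_s(w)|\big)$ satisfies $|\dot y|\leqslant CNy$. By Gronwall's lemma, $f_t$ and its inverse are H\"older continuous. Thus $f_t(\D)$ is a Jordan domain and $\log(f_t(z)/z)$ is continuous on $\overline\D$. It follows that $\Gamma$ is a Jordan curve and $\log g'\in\VMOA$, and Theorem~\ref{main}$(ii)$ applies.
\end{proof}

One cannot replace $\VMOA$ by $\BMOA$.

\begin{Ex}\label{corner}
Let $p_t(z)=-(1-z)\log\frac2{1-z}$ for all $t$. Then $p_t'\in\BMOA$. Writing $1-z=r\e^{i\vartheta}$, we get $\operatorname{Re}p_t=-r\big(\cos\vartheta\log(2/r)+\vartheta\sin\vartheta\big)\leqslant0$. So $f_t$ is the flow of $zp_0(z)$, and is a bounded univalent solution.

For $0<z<1$, the function $y(t)=\log\big(2/(1-f_t(z))\big)$ satisfies $\dot y=-f_t(z)y$. Hence $y(t)\geqslant\e^{-t}y(0)$. As $z\uparrow1$, it follows that $f_t(z)\to1$ locally uniformly in $t$, and then that
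\[
1-f_t(z)=(1-z)^{\e^{-t}+o(1)} .
\]
If $\log g'\in\VMOA$, then $g$ is H\"older continuous near $S^1$ with every exponent less than $1$. If $g'\in H$, it is so with exponent $1/2$. Therefore $W_{f_t}\notin\Gr$ for every $t>0$, and for $t>\log2$ the space $W_{f_t}$ is not the graph of any linear map $H_+\to H_-$.
\end{Ex}

\begin{Rm}\label{omega}
The $\omega$-controlled drivers of \cite{AFb,AFM} satisfy $|S_t(I)|\leqslant\omega(0,t)^{|I|}/|I|!$ for all $I$. If $I$ consists of $\ell$ copies of $k$, then $S_t(I)=S_t(k)^\ell/\ell!$, so
\[
|S_t(k)|\leqslant\omega(0,t)^k\big(\ell!/(k\ell)!\big)^{1/\ell}.
\]
For $k\geqslant2$ the right side tends to $0$ as $\ell\to\infty$, so $x_k$ is constant. Hence $f_t=\e^{x_0(t)}z/(1-S_t(1)z)$, $W_{f_t}=H_+$ and $\tau_{f_t}=1$.
\end{Rm}

\appendix
\section{Appendix}\label{App}

\subsection{Proof of Proposition~\ref{gauss}}\label{Agauss}

Each coefficient in \eqref{G} depends on finitely many coefficients of $f$, so it suffices to prove the numerical statement. Both sides are unchanged when $g(z)$ and $\xi(z)$ are replaced by $g(rz)/r$ and $\xi(rz)$. We may thus assume $\rho<1<R$. Then $b_{nm}$ decays exponentially in $n+m$, and $A$ is of trace class. By continuity we may take $\xi$ to be a polynomial.

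Let $J=1+A\colon H_+\to W_f$ and $\chi=A\xi$. Write $T_\phi=\pr_+\phi|_{H_+}$ for Toeplitz operators. The function $\Phi=\xi+\chi$ is a polynomial in $g$, so it preserves $W_f$. Hence $\Phi J=JX$, where
\[
X=\pr_+\Phi J=T_\xi+T_\chi+\pr_+\xi A .
\]
Since $\e^{\chi}H_-\subset H_-$, we obtain $a+bA=\pr_+\e^{\chi}\e^{-\Phi}J=\e^{T_\chi}\e^{-X}$. As $a^{-1}=\e^{T_\xi}$,
\[
1+a^{-1}bA=\big(\e^{T_\xi}\e^{T_\chi}\e^{-T_\xi-T_\chi}\big)\big(\e^{T_\xi+T_\chi}\e^{-X}\big).
\]
For bounded operators, $\det(\e^U\e^V\e^{-U-V})=\exp(\frac12\tr[U,V])$ if $[U,V]$ is of trace class, and $\det(\e^Y\e^{-X})=\exp\tr(Y-X)$ if $Y-X$ is of trace class \cite{Eh}. Finally,
\[
\tr[T_\xi,T_\chi]=-\sum_{n,m}nm\,b_{nm}t_nt_m,\qquad \tr(\pr_+\xi A)=\sum_{n,m}n\,b_{nm}t_{n+m}.
\]
The symmetry of $b_{nm}$ gives \eqref{G}.\qed

\subsection{The annihilator of $W_f$}\label{Aann}

We use the bilinear form $(\phi,\chi)=\frac1{2\pi i}\oint\phi\chi\,\dd z$ on $H$. For this form, $H_+$ and $H_-$ are isotropic and dual to each other. An operator $Y\colon H_+\to H_-$ has a transpose $Y^\top\colon H_+\to H_-$ with the same singular values. Let $W^\circ$ be the annihilator of $W=W_f$. For $w\in\Delta$ put $k_w(z)=1/(z-w)$, an element of $H_+$. We have
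\begin{equation}\label{point}
\|k_w\|\leqslant\delta(w)^{-1/2},\qquad |\phi(z)|\leqslant\delta(z)^{-1/2}\|\phi\|\quad(\phi\in H_-,\ z\in\Delta),
\end{equation}
and $\delta(w)^{1/2}k_w\to0$ weakly as $|w|\to1$.

\begin{Lem}\label{ann}
Suppose that $A$ is bounded or that $W\in\Gr$. Then $g$ is univalent in $\Delta$ and continuous up to $S^1$, and the polynomials $P$ with $P(g)g'\in H$ form a nonzero ideal. Let $q$ be its monic generator. There is a bounded operator $B\colon H_+\to H_-$ such that, for $z\neq w$ in $\Delta$,
\begin{equation}\label{star}
\frac{q(g(z))g'(z)}{g(z)-g(w)}=q(g(w))k_w(z)+\pi_w(z)+B\big(q(g(w))k_w+\pi_w\big)(z).
\end{equation}
Here $\pi_w$ is a polynomial of degree less than $\deg q$, whose coefficients are polynomials in $g(w)$.

If $W\in\Gr$, then $B$ is compact. If $A$ is bounded, then $q=1$, $B=-A^\top$, and $W^\circ$ is the graph of $B$.
\end{Lem}

\begin{proof}
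The space $\pr_+W$ is closed and contains the polynomials, so it equals $H_+$. Thus $W$ is the direct sum of the finite-dimensional space $N=W\cap H_-$ and the graph of a bounded operator $A'$. If $W\in\Gr$, then $A'$ is compact. If $A$ is bounded, then $N=0$ and $A'=A$. With $B=-(A')^\top$,
\[
W^\circ=\{h+Bh\colon h\in H_+,\ (h,N)=0\}.
\]

Choose a polynomial $h\neq0$ with $(h,N)=0$, taking $h=1$ if $N=0$. As a formal series, $h+Bh=P(g)g'+O(1/z)$ for a polynomial $P$ of the same degree as $h$. The formal residues of $g^n(h+Bh)$ and of $g^nP(g)g'$ vanish for all $n\geqslant0$. This forces the remainder to be zero, so $P(g)g'\in H$. The same residues show that every element of $H\cap g'\C[g]$ lies in $W^\circ$.

Let $P_1$ be a primitive of $P$. Then $P_1(g)$ has its derivative in $H$, so it is continuous up to $S^1$. Hence $g$ is bounded near $S^1$, and its cluster set at each point of $S^1$ is finite and connected. So $g$ is continuous up to $S^1$, and the set of polynomials in the statement is an ideal.

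Denote the left side of \eqref{star} by $\phi_w(z)$, and let $\pi_w$ be its polynomial part at $z=\infty$. For large $|w|$, expanding in powers of $g(z)/g(w)$ on $S^1$ shows that $\phi_w\in W^\circ$. Moreover its only pole in $\Delta$ is then a simple one at $w$, so $\pr_+\phi_w=q(g(w))k_w+\pi_w$. This proves \eqref{star} for large $|w|$. For fixed $z$, it extends to an identity of meromorphic functions of $w\in\Delta$.

Suppose that $g(z)=g(w)$ with $z\ne w$. By the open mapping theorem we can move both points so that also $q(g(z))g'(z)\neq0$. The left side of \eqref{star} then has a pole at $w$, while the right side has none. So $g$ is univalent.
\end{proof}

\begin{Lem}\label{qone}
If $W\in\Gr$, then $q=1$.
\end{Lem}

\begin{proof}
All limits are taken as $|w|\to1$, and $\delta=\delta(w)$. We first claim that
\begin{equation}\label{big}
\delta^{-1/2}|q(g(w))|\to\infty .
\end{equation}
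Otherwise this quantity is bounded along a sequence $w_j\to\zeta\in S^1$. Then $\lambda=g(\zeta)$ is a root of $q$, and the last term of \eqref{star} stays bounded in $H_-$. A weak limit gives $q(g)g'/(g-\lambda)\in H$, contrary to the minimality of $q$.

By \eqref{point}--\eqref{big} and the compactness of $B$,
\begin{equation}\label{one}
\frac{q(g(z))\,g'(z)}{q(g(w))\,g[z,w]}\to1\qquad\text{uniformly for }|z-w|\leqslant\delta/2 .
\end{equation}
Let $Q$ be a primitive of $q^2$, let $G=Q(g)$, and put $v=\log G'$ locally near $S^1$. Write $\mathcal S$ for the Schwarzian derivative. Twice the logarithm of the expression in \eqref{one} is
\[
v(z)-v(w)+\log\frac{g'(z)g'(w)}{g[z,w]^2}
=v'(w)(z-w)+\Big(\frac{v''(w)}2+\frac{\mathcal Sg(w)}6\Big)(z-w)^2+\cdots .
\]
Cauchy's estimates give first $\delta v'\to0$, hence $\delta^2v''\to0$, and then $\delta^2\mathcal Sg\to0$. Also $\delta^2\mathcal SG=\delta^2(v''-v'^2/2)\to0$. The chain rule for $\mathcal S$ yields
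\begin{equation}\label{schw}
\delta^2\,(\mathcal SQ)(g)\,g'^2\to0 .
\end{equation}

Suppose that $q$ has a root $\lambda$ of multiplicity $n\geqslant1$. Then $\lambda=g(\zeta)$ for some $\zeta\in S^1$; otherwise $1/(g-\lambda)$ would be bounded near $S^1$ and $q$ would not be minimal. Since $\mathcal SQ$ has a double pole at $\lambda$, \eqref{schw} gives $\delta g'/(g-\lambda)\to0$ along the radius ending at $\zeta$. Integrating, $|g-\lambda|\geqslant c_\varepsilon\delta^\varepsilon$ there, for every $\varepsilon>0$. On the other hand, $\delta v'\to0$ implies $|G'|\leqslant C\delta^{-1/2}$. So on the same radius
\[
|g-\lambda|^{2n+1}\leqslant C|G-G(\zeta)|\leqslant C\delta^{1/2},
\]
which is a contradiction.
\end{proof}

Thus, under either hypothesis of Lemma~\ref{ann}, we have $g'\in H$, and \eqref{star} reads
\begin{equation}\label{ker}
(Bk_w)(z)=\frac{g'(z)}{g(z)-g(w)}-\frac1{z-w}=\partial_z\psi(z,w).
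\end{equation}
Put $\eta(w)=\delta(w)^{1/2}\|Bk_w\|$. Then $\eta\leqslant\|B\|$, and $\eta(w)\to0$ as $|w|\to1$ if $W\in\Gr$. Let $w=(1+\delta)\zeta$ with $\zeta\in S^1$. For every arc $J\subset S^1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{arc}
\int_J|\partial_z\psi(z,w)|\,|\dd z|\leqslant3(|J|/\delta)^{1/2}\eta(w).
\end{equation}
Integrate \eqref{ker} radially from $w$ to $\zeta$, using \eqref{point}, and then along $S^1$. For $z\in S^1$ at arc distance at most $L\delta$ from $\zeta$, this gives
\begin{equation}\label{lin}
\Big|\log\frac{g[z,w]}{g'(w)}\Big|\leqslant(2+3\sqrt L)\,\eta(w).
\end{equation}

\subsection{Proof of Theorem~\ref{main}$(i)$}

\emph{Necessity.} Let $A$ be bounded. We know that $g$ is univalent and $g'\in H$. It therefore suffices to consider discs $D$ of radius $r<\min_{\zeta\in S^1}|g(2\zeta)-g(\zeta)|$. For each $\zeta\in E=E_D$, choose $w_\zeta$ on the segment $(\zeta,2\zeta)$ with $|g(w_\zeta)-g(\zeta)|=r$. On $E$ we have $|g-g(w_\zeta)|\leqslant3r$, so \eqref{ker} gives
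\begin{equation}\label{sigma}
\int_E|g'|^2|\dd z|\leqslant18\pi(1+\|B\|)^2\,\frac{r^2}{\delta(w_\zeta)}\qquad\text{for every }\zeta\in E .
\end{equation}

By \eqref{lin} with $L=0$, we have $\delta(w_\zeta)|g'(w_\zeta)|\geqslant4cr$, where $c=\e^{-2\|B\|}/4$. Let $U_\zeta$ be the disc with centre $w_\zeta$ and radius $\delta(w_\zeta)$. By Koebe's theorem, $g(U_\zeta)$ contains the disc of radius $cr$ about $g(w_\zeta)$.

All the points $g(w_\zeta)$ lie in a disc of radius $2r$. Choose among them a maximal $cr$-separated family, indexed by $\zeta_1,\dots,\zeta_n$; then $n\leqslant C(c)$. By univalence, every $w_\zeta$ lies in some $U_{\zeta_j}$. Projecting radially, we get $|E|\leqslant\pi n\max_j\delta(w_{\zeta_j})$. Together with \eqref{sigma}, this proves \eqref{A2}.

\medskip
\emph{Sufficiency.} We use the following form of G.~David's theorem \cite{Da}, combined with weighted Calder\'on--Zygmund theory (see \cite{CF} and \cite[Chapter~3]{MM}). Let $\mu$ be a measure on a rectifiable curve $\Gamma$, not necessarily simple, with $\mu(D)\asymp r(D)$ for discs centred on $\Gamma$ of radius at most $\operatorname{diam}\Gamma$. Then the maximal truncated Cauchy integral $\mathcal C_*$ and the Hardy--Littlewood operator $\mathcal M$ of $\mu$ are bounded on $L^2(\varpi\mu)$ for every Muckenhoupt weight $\varpi\in A_2(\mu)$. The bounds depend only on the constants in these two conditions.

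Put $K=K(g)$. Push the measures $|\dd\zeta|$, $|g'||\dd\zeta|$ and $|g'|^2|\dd\zeta|$ forward by $g$. As $g'\ne0$ almost everywhere, the images have the form $\varpi\mu$, $\mu$ and $\sigma\mu$. For Borel sets $Y$,
\[
\mu(Y)^2\leqslant\int_Y\varpi\,\dd\mu\int_Y\sigma\,\dd\mu .
\]
So $\mu(D)\leqslant\sqrt K\,r(D)$. Since $\Gamma$ is connected, $\mu(D)\geqslant r(D)/2$ for the discs above. By \eqref{A2}, the product of the $\mu$-averages of $\varpi$ and $\sigma$ over such a disc is at most $4K$. Differentiation of measures gives $1\leqslant\varpi\sigma\leqslant4K$ almost everywhere. Hence $\varpi\in A_2(\mu)$, with constant at most $4K$.

Let $h$ be a polynomial. Write the images of $hg'\dd\zeta$ and $|h|^2|\dd\zeta|$ as $\phi\mu$ and $\kappa\mu$. The Cauchy--Schwarz inequality and differentiation give $|\phi|^2\leqslant\sigma\kappa$, so
\[
\int|\phi|^2\varpi\,\dd\mu\leqslant8\pi K\|h\|^2 .
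\]
By the definition of $A$, for $z\in\Delta$,
\begin{equation}\label{cauchy}
Ah(z)=\frac1{2\pi i}\oint h(\zeta)\,\partial_\zeta\psi(z,\zeta)\,\dd\zeta=\frac1{2\pi i}\int\frac{\phi(\lambda)\,\dd\mu(\lambda)}{\lambda-g(z)} .
\end{equation}
At almost every $\zeta\in S^1$, $g'$ has a finite nonzero radial limit. For $z=(1+\delta)\zeta$ and small $\delta$, Koebe's theorem then gives $d:=|g(z)-g(\zeta)|\leqslant5\operatorname{dist}(g(z),\Gamma)$. Split the last integral at $|\lambda-g(\zeta)|=2d$, and compare the outer part with the truncated Cauchy integral at $g(\zeta)$. Letting $\delta\to0$, we get
\[
|Ah(\zeta)|\leqslant C(K)\,(\mathcal C_*\phi+\mathcal M\phi)(g(\zeta)).
\]
Squaring and integrating gives $\|Ah\|\leqslant C(K)\|h\|$.\qed

\subsection{Proof of Theorem~\ref{main}$(ii)$}

The implication (b)$\Rightarrow$(a) is clear.

\medskip
(a)$\Rightarrow$(c). By Appendix~\ref{Aann}, $g$ is univalent, $g'\in H$ and $\eta\to0$. Let $J$ be an arc of length $\delta$, let $\zeta\in J$ and $w=(1+\delta)\zeta$. Since $g'(z)=g[z,w]\big(1+(z-w)\partial_z\psi\big)$, estimates \eqref{arc} and \eqref{lin} give
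\[
\int_J|g'(z)/g'(w)-1|\,|\dd z|=o(\delta),
\]
uniformly as $\delta\to0$. Thus the length of $g(J)$, its chord, and (by \eqref{lin}) the distance $|g(w)-g(\zeta)|$ are all asymptotic to $\delta|g'(w)|$. It only remains to show that $g$ is injective on $S^1$.

Suppose that $g(\zeta_1)=g(\zeta_2)$ with $\zeta_1\neq\zeta_2$. For small $s$, take arcs $J_j$ starting at $\zeta_j$ with $\int_{J_j}|g'||\dd z|=s$. Label them so that $|J_2|\leqslant|J_1|=\delta$, and put $w=(1+\delta)\zeta_1$. Then $|g(w)-g(\zeta_1)|\leqslant2s$, so $|g-g(w)|\leqslant3s$ on $J_2$. By \eqref{ker} and \eqref{arc},
\[
\frac13\leqslant\int_{J_2}\frac{|g'(z)|\,|\dd z|}{|g(z)-g(w)|}\leqslant3\eta(w)+O(\delta).
\]
This is impossible as $s\to0$.

\medskip
(c)$\Rightarrow$(b). We use holomorphic dependence on $u=\log g'\in\VMOA$, an idea of R.~Coifman and Y.~Meyer \cite{CM}. Let $v=O(z^{-2})$ lie in $\BMOA$ of $\Delta$, with mean oscillation $\|v\|_*<\varepsilon$. Define $g_v$ by $g_v'=\e^{u+v}$ and $g_v-g=O(1/z)$. We claim that for small $\varepsilon$ all the $g_v$ are univalent, with $K(g_v)$ uniformly bounded.

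By the John--Nirenberg inequality there are $\varepsilon>0$ and $0<s\leqslant1$ with the following property. For every arc $J$ with $|J|\leqslant s$, there is a constant $c_J\neq0$ such that the mean of $|g_v'/c_J-1|^2$ over $J$ is at most $1/16$. If $J$ has endpoints $\zeta_1,\zeta_2$, then $|g_v(\zeta_1)-g_v(\zeta_2)|\geqslant|c_J||J|/2$, and so
\begin{equation}\label{chord}
|J|\int_J|g_v'|^2|\dd z|\leqslant8\,|g_v(\zeta_1)-g_v(\zeta_2)|^2 .
\end{equation}

Also $\|g_v'-g'\|\leqslant\|\e^u\|_{L^4}\|\e^v-1\|_{L^4}\to0$ uniformly as $\varepsilon\to0$, so $g_v\to g$ uniformly on $S^1$. After decreasing $\varepsilon$, points at arc distance at least $s$ have images at distance at least some $c>0$. Moreover $g_v(S^1)$ has winding number $1$ about a fixed point inside $\Gamma$. Thus $g_v(S^1)$ is a positively oriented Jordan curve, and $g_v$ is univalent by the argument principle.

If $r(D)<c/2$, the set $E_D$ for $g_v$ lies in an arc of length at most $s$ with endpoints in $\overline{E_D}$, and \eqref{chord} applies. Larger discs are covered by the bound on $\|g_v'\|$. This proves the claim.

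By part $(i)$, the operators $A(v)$ attached to $g_v$ satisfy $\|A(v)\|\leqslant C$. Take $v_r(z)=u(rz)-u(z)$ with $r>1$. As $u\in\VMOA$, we have $\|v_r\|_*\to0$ when $r\downarrow1$. The matrix entries of $A(\lambda v_r)$ are polynomials in $\lambda$. The Schwarz lemma in the disc $|\lambda|<\varepsilon/\|v_r\|_*$ gives
\[
\|A(v_r)-A\|\leqslant2C\|v_r\|_*/\varepsilon\to0 .
\]
The entries of $A(v_r)$ are $r^{-n-m}nb_{nm}$, so $A(v_r)$ is compact. Hence so is $A$.\qed

\subsection{Proof of Theorem~\ref{main}$(iii)$}\label{Aiii}

By part $(ii)$ and Pommerenke's theorem, either condition in $(iii)$ implies that $\Gamma$ is asymptotically smooth and $A$ is compact. We assume this, and put $u=\log g'$. We use the Littlewood--Paley relations
\begin{equation}\label{LP}
\int_{\mathbb A_+}|\phi'|^2\delta\,\dd^2z\asymp\|\phi\|^2\quad(\phi\in H_-),\qquad
\int_{\D}|h'|^2\delta\,\dd^2\zeta\lesssim\|h\|^2\quad(h\in H_+).
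\end{equation}
Let $k=k_1+\dots+k_s>1/p$ with all $k_j\geqslant1$. H\"older's inequality and the inclusions $\Be_p\subset\Be_{kp/k_j}$ show that
\begin{equation}\label{prod}
v\in\Be_p\quad\Longrightarrow\quad\delta^kv^{(k_1)}\cdots v^{(k_s)}\in L^p(\mathbb A_+,m).
\end{equation}

\emph{Necessity.} Let $A\in\Sp_p$, so that $B=-A^\top\in\Sp_p$. For a compact $Y\colon H_+\to H_-$ put $R_Y(z,w)=(Yk_w)(z)$. Then $R_Y=\sum s_j\phi_j(z)\chi_j(w)$, where the $s_j$ are the singular values of $Y$, and $(\phi_j)$, $(\chi_j)$ are orthonormal in $H_-$. Consider the three linear maps sending $Y$ to the restrictions to $z=w\in\mathbb A_+$ of
\[
\delta^2\partial_zR_Y,\qquad\delta^2\partial_wR_Y,\qquad\delta^3\partial_z\partial_wR_Y .
\]
By \eqref{point} and Cauchy's estimates, all three are bounded from the compact operators to $L^\infty$. By \eqref{point}, \eqref{LP} and the Cauchy--Schwarz inequality, the first two are bounded from $\Sp_2$ to $L^2(m)$, and the third from $\Sp_1$ to $L^1(m)$. We interpolate and take $Y=B$, for which $R_B=\partial_z\psi$. On the diagonal,
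\[
\partial_zR_B+\partial_wR_B=\tfrac12u'',\qquad 12\,\partial_z\partial_wR_B=(\mathcal Sg)'=u'''-u'u'' .
\]
For $p\geqslant2$ the first identity gives $u\in\Be_p$. For $1\leqslant p<2$ it gives $u\in\Be_2$, so $\delta^3u'u''\in L^1(m)\cap L^\infty$. The second identity then gives $\delta^3u'''\in L^p(m)$, that is, $u\in\Be_p$.

Let $p<1$. Then $u\in\Be_1$, so $g'$ and $1/g'$ are bounded. Consequently $g'W$ lies in $W^\circ$, the graph of $B$. Hence
\[
\pr_-(g'h)=B\,\pr_+\big(g'(h+Ah)\big)-\pr_-(g'Ah),\qquad h\in H_+ .
\]
So the Hankel operator with symbol $g'$ is in $\Sp_p$. By the theorem of V.V.~Peller and S.~Semmes \cite[Chapter~6]{Pe}, this is equivalent to $g'\in\Be_p$. Now $u^{(k)}$ is a linear combination of products of factors $(g')^{(k_j)}/g'$ with $\sum k_j=k$. Thus \eqref{prod} gives $u\in\Be_p$.

\medskip
\emph{Sufficiency.} Let $u\in\Be_p$. We combine a pseudoanalytic extension in the sense of E.~Dyn'kin \cite{Dy} with a decomposition in the spirit of R.~Rochberg and S.~Semmes \cite{RS}.

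\smallskip
\emph{Step 1: a uniform estimate.} We claim that
\begin{equation}\label{bloch}
\delta(w)\sup_{z\in\Delta}|\partial_w\psi(z,w)|\to0\qquad(|w|\to1).
\end{equation}
By the maximum principle we may take $z\in S^1$. Let $w=(1+\delta)\zeta$, fix a large $L$, and note that
\[
\partial_w\psi=\frac{g'(w)}{g(w)-g(z)}-\frac1{w-z}=\frac1{w-z}\Big(\frac{g'(w)}{g[z,w]}-1\Big).
\]
If $z$ is within arc distance $L\delta$ of $\zeta$, then $\delta\partial_w\psi\to0$ by \eqref{lin}. Otherwise, again by \eqref{lin}, both arcs of $\Gamma$ from $g(\zeta)$ to $g(z)$ have length at least $L\delta|g'(w)|/2$ for small $\delta$. As $\Gamma$ is chord-arc, $|g(z)-g(w)|\geqslant cL\delta|g'(w)|$, so $\delta|\partial_w\psi|\leqslant C/L$. This proves \eqref{bloch}.

Integrate \eqref{bloch} along the hyperbolic geodesic of $\Delta\cup\{\infty\}$ from $z$ to $w$, using the symmetry of $\psi$. For every $\varepsilon>0$ we obtain
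\begin{equation}\label{dist}
\Big|\frac{g'(z)g'(w)}{g[z,w]^2}\Big|\leqslant C_\varepsilon\Big(\frac{|z\bar w-1|^2}{\delta(z)\delta(w)}\Big)^{\varepsilon},\qquad z,w\in\mathbb A_+ .
\end{equation}

\emph{Step 2: an area integral for $A$.} Fix an integer $k>1/p$. Let $\mathbb A_-=\{r_0\leqslant|\zeta|<1\}$, with $r_0$ close to $1$. For $\zeta\in\mathbb A_-$ put $w=1/\bar\zeta$ and
\[
\tilde g(\zeta)=\sum_{j=0}^k\frac{g^{(j)}(w)}{j!}(\zeta-w)^j,\qquad \nu(\zeta)=\frac{\bar\partial\tilde g(\zeta)}{g'(w)} .
\]
The derivative $\bar\partial\tilde g$ telescopes, so $|\nu(\zeta)|\asymp\delta(w)^k|g^{(k+1)}(w)/g'(w)|$. Since $g'=\e^u$, \eqref{prod} gives $\nu\in L^p(\mathbb A_-,m)$.

As $\delta^ju^{(j)}\to0$ for $j\geqslant1$, the function $\nu$ is bounded, and $\tilde g(\zeta)=g(w)+g'(w)(\zeta-w)(1+o(1))$ as $|\zeta|\to1$. Insert $g'(w)=g[z,w]\big(1+(w-z)\partial_w\psi\big)$. Using \eqref{bloch} and $|\zeta-w|+|w-z|\lesssim|\zeta-z|$, we find
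\begin{equation}\label{ext}
\tilde g(\zeta)-g(z)=g[z,w]\,(\zeta-z)\,(1+o(1)),\qquad\text{uniformly in }z\in\Delta .
\end{equation}
So for $r_0$ close to $1$ there is a branch
\[
\tilde\psi(z,\zeta)=\log\frac{\tilde g(\zeta)-g(z)}{\zeta-z}=\psi(z,w)+o(1),
\]
which extends $\psi(z,\cdot)$ continuously from $S^1$ to $\mathbb A_-$. Integrate by parts in \eqref{cauchy} and apply Green's formula. On polynomials this gives $A=A_0+A_1$, where
\begin{gather*}
A_0h=-\frac1{2\pi i}\oint_{|\zeta|=r_0}h'(\zeta)\tilde\psi(\cdot,\zeta)\,\dd\zeta,\\
A_1h=-\frac1\pi\int_{\mathbb A_-}h'(\zeta)\nu(\zeta)\,e_\zeta\,\dd^2\zeta,\qquad e_\zeta(z)=\frac{g'(w)}{\tilde g(\zeta)-g(z)} .
\end{gather*}

Recall that for an orthonormal basis $(\epsilon_j)$ and $0<p\leqslant2$,
\begin{equation}\label{col}
\|Y\|_{\Sp_p}^p\leqslant\sum_j\|Y\epsilon_j\|^p .
\end{equation}
As $\|A_0z^n\|\lesssim nr_0^n$, the operator $A_0$ lies in every Schatten class.

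Fix $0<\varepsilon<\min\{1/2,1/(2p)\}$. By \eqref{dist} and \eqref{ext},
\begin{equation}\label{e}
|e_\zeta'(z)|\lesssim\delta(z)^{-\varepsilon}\delta(\zeta)^{-\varepsilon}|z-\zeta|^{-2+2\varepsilon},\qquad z\in\mathbb A_+ .
\end{equation}
We also need the elementary estimate
\begin{equation}\label{FR}
\int_{\mathbb A_+}\frac{\delta(z)^\alpha\,\dd^2z}{|z-\zeta|^{\gamma}}\lesssim\delta(\zeta)^{\alpha+2-\gamma}\qquad(\alpha>-1,\ \gamma>\alpha+2),
\end{equation}
which holds equally with the two annuli interchanged. From \eqref{LP}, \eqref{e} and \eqref{FR} we get $\|e_\zeta\|\lesssim\delta(\zeta)^{-1/2}$.

\smallskip
\emph{Step 3: the case $p\leqslant2$.} Partition $\mathbb A_-$ into sets $Z_j\subset\{|\zeta-\zeta_j|\leqslant\delta_j/4\}$, where $\zeta_j\in\mathbb A_-$ and $\delta_j=\delta(\zeta_j)$, so that the discs $\{|\zeta-\zeta_j|<\delta_j/2\}$ have bounded overlap. Put $\nu_j=\sup_{Z_j}|\nu|$. The sub-mean-value inequality for $|g^{(k+1)}/g'|^p$ gives $\sum\nu_j^p<\infty$. Expand
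\[
h'(\zeta)=\delta_j^{-3/2}\sum_{l\geqslant0}c_{jl}(h)\Big(\frac{2(\zeta-\zeta_j)}{\delta_j}\Big)^l .
\]
By orthogonality on each disc and \eqref{LP}, $\sum_j|c_{jl}(h)|^2\lesssim(l+1)\|h\|^2$. Integrating term by term over $Z_j$, we get
\[
A_1h=\sum_l\sum_jc_{jl}(h)\,y_{jl},\qquad y_{jl}\in H_-,\quad\|y_{jl}\|\lesssim2^{-l}\nu_j .
\]
By \eqref{col}, the $l$th operator in this sum has $\Sp_p$ quasi-norm $O(2^{-l}\sqrt{l+1})$. Hence $A_1\in\Sp_p$.

\smallskip
\emph{Step 4: the case $p>2$.} By \eqref{LP}, it suffices to treat the operator $L^2(\mathbb A_-,\dd^2\zeta)\to L^2(\mathbb A_+,\dd^2z)$ with kernel
\[
\delta(z)^{1/2}e_\zeta'(z)\,\delta(\zeta)^{-1/2}\nu(\zeta).
\]
Write it as $\sum_{l\geqslant0}Y_l$, where $Y_l$ is the part with $2^l\leqslant|z-\zeta|/\delta(\zeta)<2^{l+1}$. We keep $e_\zeta$ fixed and regard $Y_l$ as a linear function of an arbitrary $\nu$. By \eqref{e} and $\delta(z)\leqslant|z-\zeta|$, the kernel of $Y_l$ is bounded by a constant times $|\nu(\zeta)|$ times each of
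\[
\frac{\delta(\zeta)^{-1/2-\varepsilon}}{|z-\zeta|^{3/2-\varepsilon}}\qquad\text{and}\qquad\frac{2^{2\varepsilon l}}{|z-\zeta|^2}\Big(\frac{\delta(z)}{\delta(\zeta)}\Big)^{1/2-\varepsilon}.
\]
The first bound gives $\|Y_l\|_{\Sp_2}\lesssim2^{-l(1/2-\varepsilon)}\|\nu\|_{L^2(m)}$. The second, with \eqref{FR} and Schur's test for the function $\delta^{-1/2}$, gives $\|Y_l\|\lesssim2^{2\varepsilon l}\|\nu\|_\infty$. By interpolation,
\[
\|Y_l\|_{\Sp_p}\lesssim2^{-l(1/p-2\varepsilon)}\|\nu\|_{L^p(m)} .
\]
This is summable in $l$, so $A_1\in\Sp_p$.\qed

\end{document}
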